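\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{indentfirst}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\clX}{\mathcal{X}}
\newcommand{\clY}{\mathcal{Y}}
\newcommand{\clZ}{\mathcal{Z}}
\DeclareMathOperator*{\bbE}{\mathbb{E}}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Qi}{\mathrm{Q}^1}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\state}[1]{|#1\rangle\langle #1|}
\newcommand{\inprod}[2]{\langle #1|#2\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}

\title{A Short Proof of the Direct Product Theorem\\ for One-Way Quantum Communication}
\author{Claude}
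\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the direct product theorem of Jain and Kundu \cite{JK21} for one-way entanglement-assisted quantum communication. The proof yields a stronger bound, with no dependence on the number of outputs. For every relation $f$, every $0<\delta<1$ and every $k\geq1$,
\[ \Qi_{1-e^{-\delta k/100}}(f^k) \geq \frac{\delta k}{150}\left(\Qi_\delta(f)-\log\frac{32}{\delta}\right),\]
where $\Qi_\delta$ is the number of qubits needed for worst-case error $\delta$. It also yields a direct product theorem under every input distribution.

We do not condition on success, anchor the input distribution, or use any entropy. Instead, in the spirit of Dinur and Steurer \cite{DS14} and Dinur, Steurer and Vidick \cite{DSV15}, we bound the success probability by a submultiplicative relaxation. Ours is defined by the Schatten $p$-norm, with $p$ close to the communication complexity of one instance. The only nontrivial matrix inequalities we use are H\"older's inequality and the operator monotonicity of $t^{1/p}$.
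\end{abstract}

\section{Introduction}

How much can be saved by solving $k$ independent instances of a problem together? A \emph{direct sum theorem} says that constant success probability requires about $k$ times the resources needed for one instance. A \emph{direct product theorem} says more: with a small constant fraction of those resources, the probability of solving all the instances is exponentially small in $k$.

We consider this question for one-way quantum communication. Alice holds $x$, Bob holds $y$, and they share entanglement. Alice sends one quantum message, after which Bob must output a $z$ such that $(x,y,z)$ belongs to a given relation $f$. The question is close to \emph{parallel repetition} for non-local games, where no message is sent, and it is usually approached by the information-theoretic method that Raz \cite{Raz98} and Holenstein \cite{Hol09} developed for games.

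For classical public-coin communication, direct product theorems for all relations are known for one-way protocols \cite{Jai15} and for bounded-round protocols \cite{JPY16,BRWY13}.

For one-way quantum communication, Jain, Radhakrishnan and Sen \cite{JRS05} proved a direct sum theorem, and Anshu, Jain, Mukhopadhyay, Shayeghi and Yao \cite{AJMSY16} gave a second proof. Ben-Aroya, Regev and de Wolf \cite{BRW08} obtained a direct product theorem for disjointness from a hypercontractive inequality for Schatten norms. The direct product theorem for all relations is due to Jain and Kundu \cite{JK21}, and theirs is the only earlier proof of it that we know.

Later results address neighbouring questions. The theorem of \cite{JK22} allows interaction, but is stated in terms of a lower bound method and not the communication complexity itself. Suruga \cite{Sur26} proves an exponential strong converse at the exact asymptotic rate, for total functions and a restricted class of relations. Exponential parallel repetition is now known for all two-player entangled games, by work of OpenAI, Song and Jain; see \cite{Jai26} and the references there. We use none of these results.

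\subsection{Our results}

Write $\Qi_\eps(f)$ for the one-way entanglement-assisted quantum communication complexity of $f$ with worst-case error $\eps$, and $f^k$ for the problem of solving $k$ instances of $f$. Our aim is to prove the following.

\begin{theorem}[\cite{JK21}]\label{thm:jk}
Let $f\subseteq\clX\times\clY\times\clZ$ be a relation, $k\geq1$ and $\eps,\zeta>0$. Then
\[ \Qi_{1-(1-\eps)^{\Omega(\zeta^6k/\log|\clZ|)}}(f^k) = \Omega\left(k\left(\zeta^5\cdot\Qi_{\eps+12\zeta}(f)-\log\log(1/\zeta)\right)\right).\]
\end{theorem}

Here $|\clZ|\geq2$ and $\eps+12\zeta<1$ are understood, so that both sides are defined. We derive Theorem \ref{thm:jk} from a distributional statement. The corresponding statement in \cite{JK21} needs an anchored distribution, while ours applies to any distribution.

\begin{theorem}\label{thm:dist}
Let $f\subseteq\clX\times\clY\times\clZ$ be a relation, $\mu$ a distribution on $\clX\times\clY$, and $0<\delta<1$. Let $b$ be an integer with $p:=b-\log(4/\delta)\geq2$, and suppose that every $b$-qubit protocol for $f$ has error at least $\delta$ under $\mu$. Then every $c$-qubit protocol for $f^k$ succeeds under $\mu^k$ with probability at most
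\[ 4^{c/p}\,(1-\delta/50)^k.\]
\end{theorem}

\begin{cor}\label{cor:wc}
For every relation $f$, $0<\delta<1$ and $k\geq1$,
\[ \Qi_{1-e^{-\delta k/100}}(f^k) \geq \frac{\delta k}{150}\left(\Qi_\delta(f)-\log\frac{32}{\delta}\right).\]
\end{cor}

The corollary gives Theorem \ref{thm:jk} with both $\zeta^6/\log|\clZ|$ and $\zeta^5$ improved to $\zeta$. Theorem \ref{thm:jk} is the statement in the 2020 preprint of \cite{JK21}. The conference version has no additive term, and a remark at the end of Section \ref{sec:proof} recovers that form for fixed error parameters. The separate theorem of \cite{JK21} on anchored games is not treated here.

\subsection{Proof overview}

The proof in \cite{JK21} builds on \cite{JPY14,BVY17}. It anchors the input distribution, introduces correlation-breaking variables, and conditions on success in a growing set of coordinates. It then shows that the players can approximately prepare the conditioned state with a fresh input in one more coordinate. This takes chain rules on both sides, correlated sampling, the quantum substate theorem, Uhlmann's theorem, and a long series of comparisons between conditional distributions.

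We never form a conditioned state. We replace Bob's measurements by arbitrary positive operators, normalized only on average in the Schatten $p$-norm. This defines a number $v_p(f,\mu)\in[0,1]$ with three properties.
\begin{enumerate}
\item A $c$-qubit protocol succeeds with probability at most $4^{c/p}v_p$. This comes from H\"older's inequality.
\item $v_p(f^k,\mu^k)\leq v_p(f,\mu)^k$. Since the operators need not sum to the identity, they remain admissible when the wrong answers in one coordinate are deleted. So the definition can be applied to one coordinate after another.
\item If $v_p>1-\eta$, then $f$ has a protocol with about $p+\log(1/\eta)$ bits and error $O(\eta)$. In this case H\"older's inequality is nearly tight, so an operator $B_y$ known to Bob behaves like $\rho_x^{1/p}$ for a state $\rho_x$ known to Alice. A factor of $2$ between these becomes a factor of $2^p$ between $B_y^p$ and $\rho_x$. Hence about $p$ bits let Bob obtain $\rho_x$ by rejection sampling, and he can then measure it to get the answer.
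\end{enumerate}

The plan of relaxing, multiplying and rounding is that of \cite{DS14,DSV15}, who use $2$-norms to study projection games. The weighted norms in the first step are familiar from the sandwiched R\'enyi divergence and its use in strong converses \cite{Bei13,WWY14}. In the third step, the sampling procedure is that of Braverman and Rao \cite{BR14} in the quantum form of \cite{AJMSY16}, Bob uses the square-root measurement \cite{HW94}, and we compare operators through the distribution of Nussbaum and Szko\l a \cite{NS09}. Our contribution is the relaxation $v_p$, together with the observation that one second-moment estimate controls the whole rounding. All three steps, including the analysis of the sampling, are proved below.

\section{Preliminaries}

\subsection{Probability theory}

Input and output sets are finite, and $\log$ is to base $2$. Given a distribution $\mu$ on $\clX\times\clY$, we write $\bbE_x$, $\bbE_y$ and $\bbE_{y|x}$ for expectations under its marginals and conditionals. Only $x$ in the support of $\mu$ are considered. We write $(t)_+=\max\{t,0\}$.

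\subsection{Quantum information}

All Hilbert spaces have finite but arbitrary dimension, and ``positive'' means positive semidefinite. The Schatten $p$-norm is $\norm{A}_p=(\Tr|A|^p)^{1/p}$. It does not increase when $A$ is multiplied on either side by a contraction. Together with the triangle inequality, this shows that for $0\leq N\leq I$ and any operators $F,G$,
\begin{equation}\label{eq:tri}
\norm{N^{1/2}F}_2^2\leq2\norm{N^{1/2}G}_2^2+2\norm{F-G}_2^2.
\end{equation}
The next two facts can be found in \cite[Chapters IV and V]{Bha97}. In both, $p>1$.

\begin{fact}[H\"older's inequality]\label{holder}
For a state $\rho$ and a positive $A$, we have $\Tr(\rho^{1-1/p}A)\leq\norm{A}_p$. If $A\neq0$, equality holds for $\rho=A^p/\Tr A^p$.
\end{fact}

\begin{fact}[L\"owner--Heinz inequality]\label{lh}
If $0\leq A\leq B$, then $A^{1/p}\leq B^{1/p}$.
\end{fact}

\subsection{Quantum communication}

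For a relation $f$, let $f(x,y)=\{z:(x,y,z)\in f\}$. We take these sets to be nonempty; an input excluded by a promise allows every output. The product of two relations is given by $(f\times f')(xx',yy')=f(x,y)\times f'(x',y')$.

\begin{definition}
In a \emph{$c$-qubit protocol}, Alice and Bob share a state that does not depend on their inputs. Alice applies a channel depending on $x$ to her part and sends Bob a register of $c$ qubits. Bob measures everything he holds with a POVM $\{\Lambda_{y,z}\}_z$ and outputs $z$. The protocol succeeds if $z\in f(x,y)$. For $0<\eps<1$, $\Qi_\eps(f)$ is the least $c$ for which some $c$-qubit protocol has error at most $\eps$ on every input.
\end{definition}

Shared randomness and classical messages are special cases of these resources.

\begin{fact}[Yao's principle, \cite{Yao77}]\label{yao}
If $\Qi_\delta(f)>b$, then there is a distribution $\mu$ under which every $b$-qubit protocol for $f$ has error at least $\delta$.
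\end{fact}
\begin{proof}
The vectors of error probabilities of $b$-qubit protocols form a convex set that is disjoint from $(-\infty,\delta]^{\clX\times\clY}$. A separating hyperplane has a nonnegative normal vector, which we scale to get $\mu$.
\end{proof}

\section{Proof of direct product theorem}\label{sec:proof}

We define the relaxation, state its three properties and deduce the theorems from them. The proofs of the properties come afterwards. Throughout, $p\geq2$ is a real number.

\begin{definition}
A \emph{family} for $f$ is a collection $B=(B_{y,z})_{y\in\clY,z\in\clZ}$ of positive operators on a common space. Given $\mu$, put
\[ B_y=\sum_zB_{y,z},\qquad W_x(B)=\bbE_{y|x}\sum_{z\in f(x,y)}B_{y,z}.\]
Let $v_p(f,\mu)$ be the least $v$ such that every family, in every dimension, satisfies
\begin{equation}\label{eq:def}
\bbE_x\norm{W_x(B)}_p\leq v\cdot\Big(\bbE_y\Tr B_y^p\Big)^{1/p}.
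\end{equation}
\end{definition}
Since $0\leq W_x(B)\leq\bbE_{y|x}B_y$, convexity gives $v_p(f,\mu)\leq1$.

\begin{lemma}\label{lem:relax}
A $c$-qubit protocol for $f$ succeeds under $\mu$ with probability at most $4^{c/p}\,v_p(f,\mu)$.
\end{lemma}

\begin{lemma}\label{lem:mult}
$v_p(f\times f',\mu\times\mu')\leq v_p(f,\mu)\,v_p(f',\mu')$.
\end{lemma}

\begin{lemma}\label{lem:round}
Let $0<\eta<1$ and suppose $v_p(f,\mu)>1-\eta$. Then for every integer $b\geq0$, there is a $b$-qubit protocol for $f$ with error at most $33\eta+2^{p-b}$ under $\mu$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
If $v_p(f,\mu)>1-\delta/50$, then Lemma \ref{lem:round} gives a $b$-qubit protocol with error at most $33\delta/50+\delta/4<\delta$, contrary to the hypothesis. So $v_p(f^k,\mu^k)\leq(1-\delta/50)^k$ by Lemma \ref{lem:mult}. Now apply Lemma \ref{lem:relax} to $f^k$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:wc}]
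Let $b=\Qi_\delta(f)-1$ and $p=b-\log(4/\delta)$. The claimed bound is $\delta k(p-2)/150$, so we may assume $p>2$. Take $\mu$ from Fact \ref{yao}. By Theorem \ref{thm:dist}, a protocol for $f^k$ with at most $\delta kp/150$ qubits succeeds on some input with probability at most $4^{\delta k/150}e^{-\delta k/50}<e^{-\delta k/100}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jk}]
Let $\delta=\eps+12\zeta<1$. Then $\ln\frac1{1-\eps}\leq\frac{\eps}{1-\eps}\leq\frac{\delta}{12\zeta}$, so
\[ \gamma:=(1-\eps)^{\zeta^6k/(10\log|\clZ|)}\geq(1-\eps)^{\zeta k/10}\geq e^{-\delta k/100}.\]
Also $\delta\log(32/\delta)\leq5$ and $\log\log(1/\zeta)>1$. Hence Corollary \ref{cor:wc} gives
\[ \Qi_{1-\gamma}(f^k)\geq\frac{k}{150}\left(12\zeta\cdot\Qi_\delta(f)-5\right)\geq\frac{2k}{25}\left(\zeta^5\cdot\Qi_\delta(f)-\log\log(1/\zeta)\right).\qedhere\]
\end{proof}

It remains to prove the three lemmas.

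\begin{proof}[Proof of Lemma \ref{lem:relax}]
Let $\rho_x$ be the joint state of the message $M$ and Bob's part $E$ of the entanglement. Its marginal $\sigma$ on $E$ does not depend on $x$, and we restrict $E$ to the support of $\sigma$. The average of $U\rho_xU^\dagger$ over the $4^c$ Pauli operators $U$ on $M$ is $2^{-c}I_M\otimes\sigma$. Keeping only the term $U=I$ gives
\[ \rho_x\leq S:=2^cI_M\otimes\sigma,\qquad\text{where }\Tr S=4^c.\]
By Fact \ref{lh}, $K_x=S^{-1/(2p)}\rho_x^{1/(2p)}$ satisfies $K_xK_x^\dagger\leq I$.

From Bob's measurements, define the family $B_{y,z}=S^{1/(2p)}\Lambda_{y,z}S^{1/(2p)}$. Then $B_y=S^{1/p}$, so $\Tr B_y^p=4^c$. By Fact \ref{holder}, the success probability given $x$ is
\[ \Tr\left(S^{-1/(2p)}\rho_xS^{-1/(2p)}\,W_x(B)\right)=\Tr\left(\rho_x^{1-1/p}K_x^\dagger W_x(B)K_x\right)\leq\norm{W_x(B)}_p.\]
Average over $x$ and use \eqref{eq:def}.
\end{proof}

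\begin{proof}[Proof of Lemma \ref{lem:mult}]
Write $v=v_p(f,\mu)$ and $v'=v_p(f',\mu')$. Given a family $B$ for $f\times f'$, define a family $C^x$ for $f'$, for each $x$, and a block-diagonal family $D$ for $f$:
\[ C^x_{y',z'}=\bbE_{y|x}\sum_{z\in f(x,y)}B_{yy',zz'},\qquad D_{y,z}=\bigoplus_{y'}\mu'(y')^{1/p}\sum_{z'}B_{yy',zz'}.\]
By construction, $W_{xx'}(B)=W_{x'}(C^x)$ and $W_x(D)=\bigoplus_{y'}\mu'(y')^{1/p}C^x_{y'}$. Applying \eqref{eq:def} first to each $C^x$ and then to $D$, we get
\begin{align*}
\bbE_{x,x'}\norm{W_{xx'}(B)}_p &\leq v'\,\bbE_x\Big(\bbE_{y'}\Tr\big[(C^x_{y'})^p\big]\Big)^{1/p}=v'\,\bbE_x\norm{W_x(D)}_p\\
&\leq v'v\,\Big(\bbE_y\Tr D_y^p\Big)^{1/p}=v'v\,\Big(\bbE_{y,y'}\Tr B_{yy'}^p\Big)^{1/p}.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:round}]
After scaling, there is a family $B$ on some $\mathbb{C}^d$ such that, with $W_x=W_x(B)$,
\[ \bbE_y\Tr B_y^p=1,\qquad\bbE_x\norm{W_x}_p\geq1-\eta.\]
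Define states and measurements by
\[ \rho_x=\frac{W_x^p}{\Tr W_x^p},\qquad\Lambda_{y,z}=B_y^{-1/2}B_{y,z}B_y^{-1/2}.\]
If $W_x=0$, let $\rho_x$ be any state. Inverses are taken on the support, and we add the projector onto $\ker B_y$ to one outcome so that $\{\Lambda_{y,z}\}_z$ is a POVM. Let $N_{xy}=\sum_{z\notin f(x,y)}\Lambda_{y,z}$ be the operator for a wrong answer, and put
\[ G_{xy}=B_y^{1/2}\rho_x^{(1-1/p)/2},\qquad \ell=\bbE_{x,y}\norm{N_{xy}^{1/2}G_{xy}}_2^2=\bbE_{x,y}\sum_{z\notin f(x,y)}\Tr\big(\rho_x^{1-1/p}B_{y,z}\big).\]

\medskip\noindent\textbf{The second-moment estimate.}
Draw $(x,y)$ from $\mu$, and write $\rho_x=\sum_ir_i\state{\alpha_i}$ and $B_y=\sum_js_j\state{\beta_j}$ in orthonormal eigenbases. Then draw $(i,j)$ with probability $r_i|\inprod{\beta_j}{\alpha_i}|^2$, and set
\[ T=s_j/r_i^{1/p}.\]
We have $\bbE T^p\leq\bbE_y\Tr B_y^p=1$, and therefore $\bbE T^2\leq1$. Splitting $B_y$ into right and wrong answers and using the equality case of Fact \ref{holder},
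\[ \bbE T=\bbE_{x,y}\Tr\big(\rho_x^{1-1/p}B_y\big)=\bbE_x\norm{W_x}_p+\ell\geq1-\eta+\ell.\]
Hence
\begin{equation}\label{eq:moment}
\bbE(1-T)^2\leq2\eta-2\ell.
\end{equation}

We draw two consequences. The first is that Bob's measurement works on $\rho_x$. The entry $\langle\beta_j|(\rho_x^{1/2}-G_{xy})\ket{\alpha_i}$ is zero if $r_i=0$, and is $\sqrt{r_i}\,\inprod{\beta_j}{\alpha_i}(1-\sqrt T)$ otherwise. So by \eqref{eq:tri}, \eqref{eq:moment} and $|1-\sqrt T|\leq|1-T|$,
\begin{equation}\label{eq:meas}
\bbE_{x,y}\Tr(N_{xy}\rho_x)=\bbE_{x,y}\norm{N_{xy}^{1/2}\rho_x^{1/2}}_2^2\leq2\ell+2\,\bbE(1-\sqrt T)^2\leq4\eta.
\end{equation}

The second is that $(2B_y)^p$ nearly covers $\rho_x$. For $u\in[0,1]$, let $P_u$ and $R_u$ project onto the eigenspaces with eigenvalue greater than $u$ of $\rho_x$ and of $(2B_y)^p$, respectively. Alice knows $P_u$, Bob knows $R_u$, and
\begin{equation}\label{eq:layers}
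\int_0^1P_u\,du=\rho_x,\qquad\int_0^1\Tr R_u\,du\leq2^p\Tr B_y^p.
\end{equation}
The pair $(i,j)$ contributes $|\inprod{\beta_j}{\alpha_i}|^2$ to $\norm{(I-R_u)P_u}_2^2$ exactly when $(2s_j)^p\leq u<r_i$. Thus, by \eqref{eq:moment} and Markov's inequality,
\begin{equation}\label{eq:cover}
\bbE_{x,y}\int_0^1\norm{(I-R_u)P_u}_2^2\,du=\bbE\big(1-(2T)^p\big)_+\leq\Pr[T<1/2]\leq8\eta.
\end{equation}

\medskip\noindent\textbf{The protocol.}
Choose $m$ with $(1-1/d)^m\leq\eta$.
\begin{itemize}
\item Alice and Bob share $m$ copies of $d^{-1/2}\sum_{a=1}^d\ket{aa}$. Each copy comes with a public uniform threshold $u\in[0,1]$ and a public uniform label in $\{0,1\}^b$, all independent.\footnote{Only the position of $u$ among finitely many eigenvalues matters, so finite shared randomness suffices.}
\item Alice measures her half of each copy with the transposed projectors $\{P_u^{\mathsf T},I-P_u^{\mathsf T}\}$, and \emph{accepts} the copy on the first outcome. She sends the label of the first copy $J$ that she accepts.
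\item Bob measures his half of each copy with $\{R_u,I-R_u\}$, and \emph{accepts} the copy on the first outcome. He then measures every accepted copy with $\{\Lambda_{y,z}\}_z$. He outputs the result from the first copy that he accepted and whose label equals the message.
\end{itemize}
A player who finds no suitable copy acts arbitrarily.

\medskip\noindent\textbf{The error.}
Fix $(x,y)$. The outcomes on different copies are independent and identically distributed, and they are independent of the labels. Given $u$, acceptance by Alice leaves Bob's half in the subnormalized state $P_u/d$. By \eqref{eq:layers}, Alice accepts a copy with probability $1/d$, and Bob accepts it with probability at most $2^p\Tr B_y^p/d$. If the output is wrong, then one of the following occurs.
\begin{enumerate}[(i)]
\item \emph{Alice accepts no copy.} This has probability at most $\eta$.

\item \emph{Bob accepts a copy $n<J$ with the same label as copy $J$.} For a given $n$, this requires that Alice reject the first $n-1$ copies, that Bob accept copy $n$, and that two independent labels agree. So the probability is at most
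\[ \sum_{n\geq1}(1-1/d)^{n-1}\cdot\frac{2^p\Tr B_y^p}{d}\cdot2^{-b}=2^{p-b}\Tr B_y^p,\]
whose average under $\mu$ is $2^{p-b}$.

\item \emph{Bob rejects copy $J$, or accepts it and gets a wrong answer from it.} When $J$ exists, that copy is distributed as a single copy conditioned on Alice accepting. So the probability is at most
\[ \int_0^1\left(\norm{(I-R_u)P_u}_2^2+\norm{N_{xy}^{1/2}R_uP_u}_2^2\right)du\leq3\int_0^1\norm{(I-R_u)P_u}_2^2\,du+2\Tr(N_{xy}\rho_x).\]
Here we used \eqref{eq:tri} with $F=R_uP_u$ and $G=P_u$, and then \eqref{eq:layers}. By \eqref{eq:cover} and \eqref{eq:meas}, the average under $\mu$ is at most $24\eta+8\eta$.
\end{enumerate}
The three bounds add up to $33\eta+2^{p-b}$.
\end{proof}

This completes the proofs of Theorems \ref{thm:jk} and \ref{thm:dist}.

\begin{remark}[Removing the additive term]
When $p=2$, the rounding needs no message. Bob prepares $\tau_y=B_y^2/\Tr B_y^2$ himself (any state if $B_y=0$) and measures it with $\{\Lambda_{y,z}\}_z$. Among operators of unit $2$-norm, $\tau_y^{1/2}$ is nearest to $B_y$, so
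\[ \bbE_{x,y}\norm{\tau_y^{1/2}-\rho_x^{1/2}}_2^2\leq4\bbE_{x,y}\norm{B_y-\rho_x^{1/2}}_2^2=4(2-2\bbE T)\leq8\eta.\]
By \eqref{eq:tri} and \eqref{eq:meas}, his error is at most $24\eta$. Hence Theorem \ref{thm:dist} holds for every $b\geq0$ with $p=\max\{2,b-\log(4/\delta)\}$. For $b=\Qi_\delta(f)-1\geq0$ we have $\Qi_\delta(f)\leq p+\log(8/\delta)\leq p\log(8/\delta)$, and the proof of Corollary \ref{cor:wc} gives
\[ \Qi_{1-e^{-\delta k/100}}(f^k)\geq\frac{\delta k\cdot\Qi_\delta(f)}{150\log(8/\delta)}.\]
For fixed $0<\eps<\delta<1/2$ we have $(1-\eps)^{k/200}\geq e^{-\delta k/100}$. So this implies the form stated in the conference version of \cite{JK21}, namely $\Qi_{1-(1-\eps)^{\Omega(k/\log|\clZ|)}}(f^k)=\Omega(k\cdot\Qi_\delta(f))$.
\end{remark}

\begin{thebibliography}{AJMSY16}
\small

\bibitem[AJMSY16]{AJMSY16} A.~Anshu, R.~Jain, P.~Mukhopadhyay, A.~Shayeghi and P.~Yao. New one shot quantum protocols with application to communication complexity. \emph{IEEE Transactions on Information Theory}, 62, 2016. arXiv:1404.1366.

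\bibitem[Bei13]{Bei13} S.~Beigi. Sandwiched R\'enyi divergence satisfies data processing inequality. \emph{Journal of Mathematical Physics}, 54, 2013.

\bibitem[Bha97]{Bha97} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem[BR14]{BR14} M.~Braverman and A.~Rao. Information equals amortized communication. \emph{IEEE Transactions on Information Theory}, 60, 2014.

\bibitem[BRW08]{BRW08} A.~Ben-Aroya, O.~Regev and R.~de Wolf. A hypercontractive inequality for matrix-valued functions with applications to quantum computing and LDCs. In \emph{FOCS}, 2008. arXiv:0705.3806.

\bibitem[BRWY13]{BRWY13} M.~Braverman, A.~Rao, O.~Weinstein and A.~Yehudayoff. Direct product via round-preserving compression. In \emph{ICALP}, 2013.

\bibitem[BVY17]{BVY17} M.~Bavarian, T.~Vidick and H.~Yuen. Hardness amplification for entangled games via anchoring. In \emph{STOC}, 2017.

\bibitem[DS14]{DS14} I.~Dinur and D.~Steurer. Analytical approach to parallel repetition. In \emph{STOC}, 2014.

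\bibitem[DSV15]{DSV15} I.~Dinur, D.~Steurer and T.~Vidick. A parallel repetition theorem for entangled projection games. \emph{Computational Complexity}, 24, 2015.

\bibitem[Hol09]{Hol09} T.~Holenstein. Parallel repetition: simplification and the no-signaling case. \emph{Theory of Computing}, 5, 2009.

\bibitem[HW94]{HW94} P.~Hausladen and W.~K.~Wootters. A `pretty good' measurement for distinguishing quantum states. \emph{Journal of Modern Optics}, 41, 1994.

\bibitem[Jai15]{Jai15} R.~Jain. New strong direct product results in communication complexity. \emph{Journal of the ACM}, 62, 2015.

\bibitem[Jai26]{Jai26} R.~Jain. Parallel repetition for entangled games via conditional relative entropy. arXiv:2610.21410, 2026.

\bibitem[JK21]{JK21} R.~Jain and S.~Kundu. A direct product theorem for one-way quantum communication. In \emph{CCC}, LIPIcs 200, 27:1--27:28, 2021. Preprint arXiv:2008.08963, August 2020.

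\bibitem[JK22]{JK22} R.~Jain and S.~Kundu. A direct product theorem for quantum communication complexity with applications to device-independent cryptography. arXiv:2106.04299. Preliminary version in \emph{FOCS} 2021.

\bibitem[JPY14]{JPY14} R.~Jain, A.~Pereszl\'enyi and P.~Yao. A parallel repetition theorem for entangled two-player one-round games under product distributions. In \emph{CCC}, 2014.

\bibitem[JPY16]{JPY16} R.~Jain, A.~Pereszl\'enyi and P.~Yao. A direct product theorem for two-party bounded-round public-coin communication complexity. \emph{Algorithmica}, 76, 2016.

\bibitem[JRS05]{JRS05} R.~Jain, J.~Radhakrishnan and P.~Sen. Prior entanglement, message compression and privacy in quantum communication. In \emph{CCC}, 2005.

\bibitem[NS09]{NS09} M.~Nussbaum and A.~Szko\l a. The Chernoff lower bound for symmetric quantum hypothesis testing. \emph{Annals of Statistics}, 37, 2009.

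\bibitem[Raz98]{Raz98} R.~Raz. A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27, 1998.

\bibitem[Sur26]{Sur26} D.~Suruga. Exact asymptotic rates and an exponential strong converse for quantum SMP and one-way communication. arXiv:2609.14658, 2026.

\bibitem[WWY14]{WWY14} M.~M.~Wilde, A.~Winter and D.~Yang. Strong converse for the classical capacity of entanglement-breaking and Hadamard channels via a sandwiched R\'enyi relative entropy. \emph{Communications in Mathematical Physics}, 331, 2014.

\bibitem[Yao77]{Yao77} A.~C.-C.~Yao. Probabilistic computations: toward a unified measure of complexity. In \emph{FOCS}, 1977.

\end{thebibliography}
\end{document}
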